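\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\Sym}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\yy}{\mathbf{y}}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Polyominoes and parking functions]{Labelled parallelogram polyominoes through parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Aval, Bergeron and Garsia for the Frobenius characteristic of labelled parallelogram polyominoes. Such a polyomino, of width $k$ and height $n$, amounts to a function $f:[n]\to[k]$ and a multiset $M$ of $k-1$ labels such that $f(M)$ is a parking function. The formula follows by adding constants to $f$ modulo $k$, with $M$ held fixed. The same encoding proves the formula for doubly labelled polyominoes that these authors found experimentally.
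\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\footnotesize\tableofcontents}
\parskip=6pt

\section{Introduction}
Labelled parallelogram polyominoes were introduced by Aval, Bergeron and Garsia~\cite{ABG}. The main result of their paper (Proposition~3, in the arXiv numbering used throughout) is that the action of $\Sym_n$ on those of width $k$ and height $n$ has Frobenius characteristic
$$\frac1k\binom{n+k-2}{k-1}\,h_n[k\,\zz].$$
The difficulty lies in the factor $1/k$. In~\cite{ABG} it comes from the cyclic lemma of Aval, D'Adderio, Dukes and Le Borgne~\cite[Lemma~3.1]{ADDL}, which has a precursor in work of Chottin~\cite{Chottin}. There, two paths are extended to periodic bi-infinite paths of different slopes, whose crossings define an equivalence relation on pairs of paths. One must then show that each class has exactly $k$ elements, and that exactly one of them is a polyomino.

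Our purpose is to replace all of this by a change of coordinates. We record each east step of the lower path by the \emph{label} of its row, instead of by its height. The polyomino condition becomes the usual parking condition, and the data describing the lower path need not move at all. The factor $1/k$ is then the one in Pollak's count of parking functions, whose proof takes a paragraph and is included.

Several ideas used here are borrowed. Pollak's argument is reported in~\cite{FR}, and its use in computing the character of parking functions is classical (see~\cite{Haiman,Stanley,Dotsenko}). Cori and Poulalhon~\cite{CP} related their $(p,q)$-parking functions, which are labelled pairs of noncrossing paths~\cite{SY}, to ordinary parking functions, and counted them by a conjugacy argument. What we add is the encoding by row labels, under which Pollak's argument applies unchanged and gives every character value at once.

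The proof occupies Sections~\ref{sec:paths} and~\ref{sec:main}. In Section~\ref{sec:double}, which is not needed for it, we treat doubly labelled polyominoes. We recover Proposition~4 of~\cite{ABG}, and prove a formula stated there on experimental evidence.

\section{Labelled paths and parking functions}\label{sec:paths}
Let $k,n\geq1$ and $[n]:=\{1,\ldots,n\}$. Our paths go from $(0,0)$ to $(k,n)$ by unit north and east steps. \emph{Column} $j$ is the strip $j-1\leq x\leq j$, and \emph{row} $i$ is the strip $i-1\leq y\leq i$.

\subsection*{Labelled paths}
A \emph{labelled path} carries the labels $1,\ldots,n$ on its north steps, increasing along each run of consecutive north steps. Labelled paths ending with an east step are the same as functions $f:[n]\to[k]$, where $f(i)$ is the column just to the right of the step labelled $i$.

A permutation $\sigma\in\Sym_n$ acts by permuting the labels and then sorting each run, that is, by $f\mapsto f\circ\sigma^{-1}$. It fixes $f$ exactly when $f$ is constant on the cycles of $\sigma$, and we then call $f$ \emph{$\sigma$-invariant}. There are $k^{\ell(\sigma)}$ such functions, where $\ell(\sigma)$ is the number of cycles.

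The \emph{Frobenius characteristic} of a finite $\Sym_n$-set is $\sum_{\lambda\vdash n}\fix(\lambda)\,p_\lambda(\zz)/z_\lambda$, where $\fix(\lambda)$ is the number of points fixed by a permutation of cycle type $\lambda$. To pass between bases we use the Cauchy identities~\cite[I.4]{Macdonald}
\begin{equation}\label{eq:cauchy}
 h_n[k\,\zz]=\sum_{\lambda\vdash n}k^{\ell(\lambda)}\frac{p_\lambda(\zz)}{z_\lambda}
 =\sum_{\mu\vdash n}s_\mu(1^k)\,s_\mu(\zz).
\end{equation}

\subsection*{Parking functions}
Let $x$ be a sequence of $m$ elements of $[N]$, with increasing rearrangement $x_{(1)}\leq\cdots\leq x_{(m)}$. We say that $x$ \emph{parks in} $[N]$ if
\begin{equation}\label{eq:parks}
 x_{(j)}\leq N-m-1+j\qquad\text{for } 1\leq j\leq m.
\end{equation}
For $m=N-1$, the only case used in Section~\ref{sec:main}, this reads $x_{(j)}\leq j$, and $x$ is called a \emph{parking function}. We write $x+r$ for the result of adding $r$ to every entry, modulo $N$.

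\begin{proposition}[Pollak]\label{prop:pollak}
If $0\leq m\leq N$, then $x+r$ parks in $[N]$ for exactly $N-m$ residues $r$ modulo $N$.
\end{proposition}

\begin{proof}
For $m=N$, condition~\eqref{eq:parks} always fails at $j=1$, so let $m<N$. Send $m$ cars, one after the other, onto a circular one-way road with places $1,\ldots,N$. Car $i$ enters at $x_i$ and takes the first free place from there on. In the end $N-m$ places are empty, and adding $r$ to $x$ rotates them by $r$. It thus suffices to show that a sequence parks if and only if it leaves place $N$ empty.

No car drives past a place that stays empty. So if $N$ stays empty, the cars entering at $x_{(j)}$ or beyond all fit into the places $x_{(j)},\ldots,N-1$. There are at least $m-j+1$ of them, which gives~\eqref{eq:parks}. If instead the last empty place is $N-t$, with $t\geq1$, then the $t$ cars parked beyond it also entered beyond it, and~\eqref{eq:parks} fails at $j=m-t+1$.
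\end{proof}

\section{Labelled parallelogram polyominoes}\label{sec:main}
A \emph{parallelogram polyomino} is a pair of paths $\pi=(\alpha,\beta)$ that meet only at their endpoints, with $\alpha$ above $\beta$. It is \emph{labelled} when $\alpha$ is a labelled path. We write $\PP_{k,n}$ and $\LL_{k,n}$ for the sets of unlabelled and labelled polyominoes, and $\gamma(\pi)$ for the list of lengths of the north runs of $\alpha$. The group $\Sym_n$ acts on $\LL_{k,n}$ through the labels, leaving both paths in place.

\subsection*{Encoding by row labels}
Consider a labelled path $\alpha$ that ends with an east step, and a path $\beta$ that starts with an east step and ends with a north step. Every labelled polyomino is such a pair. Let $f:[n]\to[k]$ be the function of $\alpha$. Each row contains one north step of $\alpha$, and so has a label. For $1\leq j\leq k-1$, let $m_j$ be the label of the row just above the $(j+1)$-st east step of $\beta$, and form the multiset
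$$M:=\{m_1,\ldots,m_{k-1}\}.$$
See Figure~\ref{fig:code} for an example.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
 \fill[yellow!40] (0,0)--(0,2)--(1,2)--(1,3)--(4,3)--(4,2)--(3,2)--(3,1)--(1,1)--(1,0)--cycle;
 \draw[gray!60] (0,0) grid (4,3);
 \draw[red,very thick] (0,0)--(0,2)--(1,2)--(1,3)--(4,3);
 \draw[blue,very thick] (0,0)--(1,0)--(1,1)--(3,1)--(3,2)--(4,2)--(4,3);
 \node at (.3,.5) {$\mathbf 2$};
 \node at (.3,1.5) {$\mathbf 3$};
 \node at (1.3,2.5) {$\mathbf 1$};
 \node[blue] at (1.5,.72) {\small $m_1$};
 \node[blue] at (2.5,.72) {\small $m_2$};
 \node[blue] at (3.5,1.72) {\small $m_3$};
 \node[right] at (5,2.3) {$(f(1),f(2),f(3))=(2,1,1)$};
 \node[right] at (5,1.5) {$M=\{3,3,1\}$};
 \node[right] at (5,.7) {$f(M)=\{1,1,2\}$};
\end{tikzpicture}
\caption{An element of $\LL_{4,3}$ and its encoding.}\label{fig:code}
\end{figure}

\begin{proposition}\label{prop:code}
This encoding is a bijection from $\LL_{k,n}$ to the set of pairs $(f,M)$, with $f:[n]\to[k]$ and $M$ a multiset of $k-1$ elements of $[n]$, such that $f(M)$, listed with multiplicities, is a parking function.
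\end{proposition}

\begin{proof}
Choosing $\beta$ amounts to choosing a multiset of $k-1$ rows for its east steps after the first. Once $f$ is given, rows correspond bijectively to labels. So the pairs $(\alpha,\beta)$ considered above correspond bijectively to all pairs $(f,M)$.

Such a pair is a polyomino if and only if $\alpha$ is strictly above $\beta$ on each line $x=j$, for $1\leq j\leq k-1$. The path $\beta$ leaves this line along the bottom of the row labelled $m_j$. Hence the requirement is that $\alpha$ climbs this row before reaching the line, that is, $f(m_j)\leq j$. Since $\beta$ meets the rows from bottom to top, we have $f(m_1)\leq\cdots\leq f(m_{k-1})$. These $k-1$ requirements therefore say that $f(M)$ is a parking function.
\end{proof}

\subsection*{The Frobenius characteristic}
We can now derive the main result of~\cite{ABG}.

\begin{proposition}[Aval--Bergeron--Garsia]\label{prop:main}
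For all $k,n\geq1$,
\begin{align}
 \Frob(\LL_{k,n})=\sum_{\pi\in\PP_{k,n}}h_{\gamma(\pi)}(\zz)
 &=\frac1k\binom{n+k-2}{k-1}\,h_n[k\,\zz]\label{eq:h}\\
 &=\binom{n+k-2}{k-1}\sum_{\lambda\vdash n}k^{\ell(\lambda)-1}\,\frac{p_\lambda(\zz)}{z_\lambda}\label{eq:p}\\
 &=\frac1k\binom{n+k-2}{k-1}\sum_{\mu\vdash n}s_\mu(1^k)\,s_\mu(\zz).\label{eq:s}
\end{align}
\end{proposition}

\begin{proof}
A permutation $\sigma$ fixes the polyomino encoded by $(f,M)$ if and only if $f$ is $\sigma$-invariant. Choose $M$ first, in $\binom{n+k-2}{k-1}$ ways. The $k^{\ell(\sigma)}$ invariant functions fall into $k^{\ell(\sigma)-1}$ classes $\{f,f+1,\ldots,f+k-1\}$, with addition modulo $k$. By Proposition~\ref{prop:pollak}, exactly one member of each class sends $M$ to a parking function. Thus $\sigma$ has $\binom{n+k-2}{k-1}k^{\ell(\sigma)-1}$ fixed points, which is~\eqref{eq:p}.

The forms~\eqref{eq:h} and~\eqref{eq:s} follow from~\eqref{eq:cauchy}. The sum over $\PP_{k,n}$ is the decomposition into orbits, since the labellings of $\pi$ form one orbit whose stabilizer is a Young subgroup of type $\gamma(\pi)$.
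\end{proof}

Taking $\sigma$ to be the identity gives Proposition~2 of~\cite{ABG}:
$$|\LL_{k,n}|=\sum_{\pi\in\PP_{k,n}}\binom{n}{\gamma(\pi)}=k^{n-1}\binom{n+k-2}{k-1}.$$

\begin{remark}
Because labels are sorted within runs, $\sigma$ does not in general send $M$ to $\sigma(M)$. This does not affect the proof. The action never moves $\beta$, so whether a polyomino is fixed depends on $f$ alone.
\end{remark}

\section{Doubly labelled polyominoes}\label{sec:double}
Let us also label the east steps of $\beta$ by $1,\ldots,k$, increasing along each east run. This gives a set $\LL^{(2)}_{k,n}$ on which $\Sym_k\times\Sym_n$ acts, each factor on its own labels. In Frobenius characteristics, the variables $\yy$ and $\zz$ refer to the first and second factor.

We encode the labelled path $\beta$ by the function $g:[k]\to[n]$, where $g(j)$ is the label of the row just above the east step labelled $j$. For given $f$, this identifies the labelled lower paths ending with a north step with all functions $[k]\to[n]$. A pair $(\tau,\sigma)$ fixes a doubly labelled polyomino if and only if $g$ is $\tau$-invariant and $f$ is $\sigma$-invariant.

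Let $\LL^{(2,\star)}_{k,n}$ be the subset in which the first step of $\beta$ has label $1$. It carries an action of $\Sym_{k-1}\times\Sym_n$, the first factor permuting the labels $2,\ldots,k$.

\begin{proposition}[Aval--Bergeron--Garsia]
For all $k,n\geq1$,
$$\Frob(\LL^{(2,\star)}_{k,n})=\frac1k\,h_{k-1}[n\,\yy]\,h_n[k\,\zz],
\qquad\text{and so}\qquad |\LL^{(2,\star)}_{k,n}|=k^{n-1}n^{k-1}.$$
\end{proposition}

\begin{proof}
Restrict $g$ to $\{2,\ldots,k\}$, so that its multiset of values is $M$. By Proposition~\ref{prop:code}, the elements of $\LL^{(2,\star)}_{k,n}$ are the pairs $(f,g)$ for which $f\circ g$ is a parking function. Each of the $n^{\ell(\tau)}$ invariant choices of $g$ leaves $k^{\ell(\sigma)-1}$ invariant choices of $f$, as before. Now apply~\eqref{eq:cauchy} in each set of variables.
\end{proof}

The next formula is reported as an experimental observation in~\cite[Section~6]{ABG}. Its value at the identity counts the prime $(p,q)$-parking functions, which are enumerated in~\cite{Armon}. We know of no earlier proof of the whole character formula.

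\begin{proposition}\label{prop:double}
For all $k,n\geq2$,
\begin{align*}
 \Frob(\LL^{(2)}_{k,n})={}&\frac{h_k[(n-1)\yy]\,h_n[k\,\zz]}{n-1}+\frac{h_k[n\,\yy]\,h_n[(k-1)\zz]}{k-1}\\
 &-\frac{n+k-1}{(n-1)(k-1)}\,h_k[(n-1)\yy]\,h_n[(k-1)\zz].
\end{align*}
\end{proposition}

\begin{proof}
Put $x=f\circ g$. By Proposition~\ref{prop:code}, the pair $(f,g)$ encodes a polyomino if and only if
\begin{enumerate}
\item[(i)] the label of the bottom row is a value of $g$, so that $\beta$ starts with an east step;
\item[(ii)] $x_{(j+1)}\leq j$ for $1\leq j\leq k-1$.
\end{enumerate}
Condition (ii) forces $B:=f^{-1}(1)$ to be nonempty, and the label in (i) is then $\min B$. We count the pairs fixed by $(\tau,\sigma)$, writing $s=\ell(\tau)$ and $t=\ell(\sigma)$.

Fix a nonempty union $B$ of cycles of $\sigma$, and a $\tau$-invariant $g$ taking the value $\min B$. Let $c=|g^{-1}(B)|\geq1$, and let $F_B$ be the set of $\sigma$-invariant $f$ with $f^{-1}(1)=B$. For $f\in F_B$, exactly $c$ entries of $x$ equal $1$. Condition (ii) says that the other $k-c$ entries, each lowered by $1$, park in $[k-1]$. Each of the $k-1$ cyclic shifts of the values $2,\ldots,k$ permutes $F_B$. By Proposition~\ref{prop:pollak}, exactly $c-1$ of these shifts take a given $f$ to a function satisfying (ii). Hence (ii) holds for a proportion $(c-1)/(k-1)$ of $F_B$.

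Next we sum $c-1$ over $g$, with $a=|B|$. Over all $n^s$ invariant functions $g$, each $g(j)$ is uniformly distributed, so $c$ has mean $ka/n$. Over the $(n-1)^s$ of them that avoid $\min B$, it has mean $k(a-1)/(n-1)$. The sum is therefore
$$\varphi(a):=n^s\Big(\frac{ka}{n}-1\Big)-(n-1)^s\Big(\frac{k(a-1)}{n-1}-1\Big),$$
which we regard as an affine function of a real variable $a$.

Finally we sum over $B$. The mean of $|f^{-1}(1)|$ over all $k^t$ invariant functions $f$ is $n/k$, and $(k-1)^t$ of them have $f^{-1}(1)=\emptyset$. Thus
$$(k-1)\,\fix(\tau,\sigma)=\sum_{B\neq\emptyset}|F_B|\,\varphi(|B|)=k^t\,\varphi(n/k)-(k-1)^t\,\varphi(0).$$
Since $\varphi(n/k)=(k-1)(n-1)^{s-1}$ and $\varphi(0)=(n+k-1)(n-1)^{s-1}-n^s$, we obtain
$$\fix(\tau,\sigma)=(n-1)^{s-1}k^t+n^s(k-1)^{t-1}-(n+k-1)(n-1)^{s-1}(k-1)^{t-1}.$$
By~\eqref{eq:cauchy}, this is the stated formula.
\end{proof}

\begin{remark}
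Let $n\geq2$ and $k=rn$, and let $\rho$ be the partition with $n$ parts equal to $r$. Since $s_\rho(1^{n-1})=0$ and $s_\rho(1^n)=1$, the coefficient of $s_\rho(\yy)$ in Proposition~\ref{prop:double} is $h_n[(rn-1)\zz]/(rn-1)$. This confirms another formula of~\cite[Section~6]{ABG}.
\end{remark}

\section{Future considerations}
Like the proof in~\cite{ABG}, ours does not keep track of area. It therefore says nothing about the $q$-analogs discussed there, which involve Macdonald eigenoperators (see~\cite{IR} for expansions of such operators at $t=1$). It would be interesting to know whether the parking function $f(M)$ is of use in studying these graded versions.

\end{document}
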